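\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Th}{{\rm Th}}
\newcommand{\Rt}{{\rm R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exactly optimal iterations for the TAP equations of Ising models\\ with rotation invariant couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the Thouless-Anderson-Palmer (TAP) equations of Ising models with rotation invariant couplings can be solved. In the thermodynamic limit, we find the least mean square error that any procedure can reach in $t$ adaptive rounds of $o(N)$ matrix-vector products, and we give an algorithm that attains it for every $t$. The error obeys a renewal equation built from the orthogonal polynomials of the spectral law. It decays at an explicit geometric rate inside the de Almeida-Thouless (AT) region, and as an explicit multiple of $1/t$ on the AT line. When products with arbitrary functions of the coupling matrix are allowed, the optimal algorithm has the cost of the memory-free algorithm of \c{C}akmak and Opper and exactly half its error at every step.
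\end{abstract}

\maketitle

\section{Introduction}

The TAP equations \cite{TAP,PP} describe the magnetizations of densely coupled spin systems, and their solution by iteration is the prototype of approximate message passing (AMP). For the Sherrington-Kirkpatrick (SK) model, Bolthausen \cite{Bolthausen} found an iteration that converges up to the AT line \cite{AT}. The single-step memory (SSM) algorithm \cite{OCW} extended his construction to rotation invariant couplings, but without a general convergence rate.

\c{C}akmak and Opper \cite{CO} then proposed a memory-free algorithm in the spirit of orthogonal and vector AMP \cite{MaPing,VAMP,Takeuchi}. By the dynamical functional method they showed that it converges under the AT condition, and they computed its rate $\mu_{mf}$. Its state evolution has since been made rigorous \cite{Fan,FanWu} and extended to semi-random matrices \cite{DLS}. At high temperature its limit is the Gibbs magnetization \cite{FLS}.

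These results leave two questions. First, the memory-free algorithm multiplies by a resolvent of the coupling matrix, which is prepared in $O(N^3)$ operations. What rate is possible with the coupling matrix alone? Second, is any of these algorithms the best one? The optimization of algorithms is listed as an open direction in \cite{CO}, together with the reason why the memory-free algorithm outruns SSM.

In this paper we answer both questions for every compactly supported spectral law and for general external fields.
\begin{itemize}
\item With the resolvent, a smoothed iteration has exactly half the error of the memory-free algorithm at every step. No procedure using functions of the coupling matrix does better.
\item With the coupling matrix alone, we find the least error after $t$ rounds, an algorithm that attains it, and its convergence rate. For the SK and Hopfield models one product per round suffices.
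\item For every spectral law, a variant with a single product per round converges up to and including the AT line. Its number of products is optimal up to a constant factor.
\end{itemize}

The closest earlier results concern the estimation of a planted signal. There, Bayes AMP is optimal at each iteration among methods with coordinatewise Lipschitz updates, both for Gaussian matrices \cite{CMW,MW} and for rotation invariant noise with arbitrary spectral filters \cite{DLM}. Our target is instead a function of the matrix itself, our lower bound covers all measurable procedures, and it resolves the number of multiplications by the matrix.

Several of our ingredients are borrowed. Conditional expectations are the nonlinearities of Bayes AMP, and martingale iterations appear in spin glass optimization \cite{Montanari,Sellke}. Polynomial filters with long memory are used in \cite{MAMP,LiuMa}, and orthogonal polynomials give average-case optimal methods for quadratic problems \cite{PS}. Adaptive queries to a rotation invariant matrix were reduced to a block Krylov space in \cite{Chewi}; see also \cite{DEM}. The new step in the lower bound is a pair of inequalities that limit how fast such a space can capture the solution of a nonlinear equation.

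Sections~\ref{sec:model} and \ref{sec:tap} set up the model and the TAP solution. Section~\ref{sec:alg} defines the algorithms, and Section~\ref{sec:dyn} gives their errors. Section~\ref{sec:lower} states the lower bound and Section~\ref{sec:conv} the convergence rates. Section~\ref{sec:cost} discusses computational cost, Section~\ref{sec:comp} treats the SK and Hopfield models, and Section~\ref{sec:sum} concludes. The proofs are in the Appendix.

\section{Ising models with random couplings}\label{sec:model}

The spins $\bm s\in\{-1,1\}^N$ have the Gibbs distribution
\begin{equation}
p(\bm s)\propto\exp\Big(\tfrac12\bm s^\top\bm J\bm s+\bm h^\top\bm s\Big),\qquad \bm J=\bm O^\top\bm D\bm O ,
\end{equation}
where $\bm O$ is a Haar orthogonal matrix. The diagonal matrix $\bm D$ is deterministic; random spectra are covered by conditioning. Its entries lie in a fixed interval $[d_-,d_+]$, and their empirical law converges weakly to a law $\nu$ that is not a point mass. We write $\nu(\phi)\doteq\int\phi\,{\rm d}\nu$.

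The fields $h_i$ are deterministic. Their empirical law converges weakly to that of a random variable $H$ with $\Prob(H\ne0)>0$. The setting of \cite{CO} is the case of constant $H$.

For vectors in $\mathbb R^N$ we put $\ip{\bm x}{\bm y}\doteq\bm x^\top\bm y/N$ and $|\bm x|^2\doteq\ip{\bm x}{\bm x}$. The symbol $\|\cdot\|$ denotes the ordinary Euclidean or operator norm. Limits in $N$ are in probability and are taken at a fixed number of iterations.

\section{TAP equations}\label{sec:tap}

Let $\Th(x)\doteq\tanh(h+x)$. Here $h=h_i$ in the $i$th coordinate of a vector, and $h=H$ inside a scalar expectation. The variable $u$ is an independent standard normal. With ${\rm G}(z)\doteq\int(z-x)^{-1}{\rm d}\nu(x)$, we fix a solution $\chi$ and $\lambda>d_+$ of
\begin{equation}\label{param}
{\rm G}(\lambda)=\chi=\E[\Th'(\sigma u)],\qquad \sigma^2\doteq(1-\chi)\Rt',\qquad \Rt'\doteq\frac1{\chi^2}+\frac1{{\rm G}'(\lambda)} .
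\end{equation}
Then $\Rt\doteq\lambda-1/\chi$ and $\Rt'>0$ are the R-transform of $\nu$ and its derivative at $\chi$. The TAP equations read
\begin{equation}\label{tap}
\bm m=\Th(\bm\gamma),\qquad \bm\gamma=\bm J\bm m-\Rt\,\bm m .
\end{equation}
Throughout we assume the AT condition, with equality allowed:
\begin{equation}\label{AT}
\eta\Rt'\le1,\qquad \eta\doteq\E[\Th'(\sigma u)^2].
\end{equation}

Define
\begin{equation}
f(x)\doteq\frac{\Th(x)}{\chi}-x,\qquad F(x)\doteq\frac1{\chi(\lambda-x)}-1 .
\end{equation}
Equations \eqref{tap} are equivalent to $\bm\gamma=F(\bm J)f(\bm\gamma)$, and \eqref{param} gives
\begin{equation}\label{centred}
\E[f'(\sigma u)]=0,\qquad \nu(F)=0,\qquad \kappa\doteq\nu(F^2)=\frac{\chi^2\Rt'}{1-\chi^2\Rt'} .
\end{equation}
The memory-free algorithm \cite{CO} starts from an independent vector $\bm\gamma(0)\sim\mathcal N(\bm 0,\sigma^2{\bf I})$ and iterates
\begin{equation}\label{mf}
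\bm\gamma(n)=F(\bm J)f(\bm\gamma(n-1)).
\end{equation}

We will need $g(v)\doteq\E[f(\gamma_1)f(\gamma_2)]$, where $\gamma_1,\gamma_2$ are centered Gaussians with variance $\sigma^2$ and covariance $v$. Its Hermite expansion is
\begin{equation}
g(v)=\sum_{n\ge0}\frac{v^n}{n!}\,\E_H\big[(\E_u f^{(n)}(\sigma u))^2\big].
\end{equation}
Hence $g$ is positive, strictly increasing and strictly convex on $[0,\sigma^2]$. Gaussian integration by parts gives $g(\sigma^2)=(1-\chi)/\chi^2-\sigma^2$, and
\begin{equation}\label{gfacts}
\kappa g(\sigma^2)=\sigma^2,\qquad \alpha\doteq g'(\sigma^2)=\frac\eta{\chi^2}-1,\qquad \zeta\doteq g''(\sigma^2)=\frac{\E[\Th''(\sigma u)^2]}{\chi^2}.
\end{equation}
The rate found in \cite{CO} is
\begin{equation}\label{mumf}
\mu_{mf}=\kappa\alpha=1-(1+\kappa)(1-\eta\Rt'),
\end{equation}
so \eqref{AT} says that $\mu_{mf}\le1$.

Our target is the solution that \eqref{mf} approaches when $N\to\infty$ is taken first. The following known fact makes this precise. It is rederived in Appendix~\ref{app:dyn}.

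\begin{proposition}\label{prop:target}
There are random vectors $\bm\gamma^*\in\mathbb R^N$ such that
\begin{equation}\label{target}
\lim_{n\to\infty}\limsup_{N\to\infty}\Prob(|\bm\gamma(n)-\bm\gamma^*|>\delta)=0\qquad\text{for all }\delta>0 .
\end{equation}
Any such vectors, with $\bm m^*\doteq\Th(\bm\gamma^*)$, satisfy $|\bm\gamma^*-\bm J\bm m^*+\Rt\,\bm m^*|\to0$.
\end{proposition}

We call $(\bm\gamma^*,\bm m^*)$ the TAP solution. Corollary~\ref{cor:gibbs} lists cases in which $\bm m^*$ is the Gibbs magnetization.

\section{Iterative solution of the TAP equations}\label{sec:alg}

Each iterate of \eqref{mf} has the full variance $\sigma^2$, so it contains a part unrelated to $\bm\gamma^*$. We will instead keep only the part of $\bm\gamma^*$ that is already determined, of variance $v\le\sigma^2$, and average over the rest. To this end, let
\begin{equation}
\Th_v(x)\doteq\E_u\big[\Th(x+\sqrt{\sigma^2-v}\,u)\big],\qquad f_v(x)\doteq\frac{\Th_v(x)}\chi-x .
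\end{equation}
We also split $F=\sum_{k\ge1}\phi_k$ in $L^2(\nu)$ into continuous filters with $\nu(\phi_k)=0$. Starting from $\bm y(0)=\bm 0$ and $v_0=0$, we iterate
\begin{subequations}\label{alg}
\begin{align}
\bm m(t)&=\Th_{v_{t-1}}(\bm y(t-1)),& \bm x(t)&=\frac1\chi\bm m(t)-\bm y(t-1),\\
\bm z(t)&=\sum_{k=1}^t\phi_k(\bm J)\,\bm x(t+1-k),& \bm y(t)&=\sum_{\tau=1}^t c_t(\tau)\,\bm z(\tau).
\end{align}
\end{subequations}
The scalars are deterministic. Put
\begin{equation}\label{gram}
\mathcal C(\tau,\tau')\doteq\sum_{k\le\tau}\sum_{l\le\tau'}\nu(\phi_k\phi_l)\,g(v_{\min(\tau-k,\tau'-l)}),\qquad
\mathcal C(\tau,*)\doteq\sum_{k\le\tau}\nu(F\phi_k)\,g(v_{\tau-k}).
\end{equation}
Then $c_t$ is any solution of $\sum_{\tau'\le t}\mathcal C(\tau,\tau')c_t(\tau')=\mathcal C(\tau,*)$ for $\tau\le t$, and $v_t\doteq\sum_{\tau\le t}c_t(\tau)\mathcal C(\tau,*)$.

We use three splittings. Each comes with weights $w_k\ge0$.

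\emph{Spectral (sp).} Take $\phi_1=F$ and $\phi_k=0$ for $k\ge2$. The weights are $w^{sp}=(\kappa,0,0,\dots)$.

\emph{Orthogonal polynomials (op).} Let $p_0=1,p_1,\dots$ be the orthonormal polynomials of $\nu$, with
\begin{equation}\label{jacobi}
xp_k=b_{k+1}p_{k+1}+a_kp_k+b_kp_{k-1},\qquad b_0\doteq0 .
\end{equation}
Take $\phi_k=F_kp_k$ with $F_k\doteq\nu(Fp_k)$, and $w_k^{op}\doteq F_k^2$. If $\nu$ has only $n$ support points, set $\phi_k=0$ and $w_k^{op}=0$ for $k\ge n$.

\emph{Neumann series (ns).} With $\theta(x)\doteq(x-d_-)/(\lambda-d_-)$, take
\begin{equation}
\phi_k=\frac{\theta^k-\nu(\theta^k)}{\chi(\lambda-d_-)},\qquad w_k^{ns}\doteq e_{k-1}-e_k,\qquad e_k\doteq\nu\Big(\big(F-\textstyle\sum_{j\le k}\phi_j\big)^2\Big).
\end{equation}

In all three cases $\sum_kw_k=\kappa$, $w_1>0$, and the weights decay exponentially (Appendix~\ref{app:conv}).

\section{Dynamics in the thermodynamic limit}\label{sec:dyn}

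Given weights $w$, consider the renewal equation
\begin{equation}\label{renewal}
v_0=0,\qquad v_t=\sum_{k=1}^tw_k\,g(v_{t-k}).
\end{equation}
To a sequence $v_t$ we associate the errors
\begin{equation}\label{errors}
\varepsilon_t\doteq\sigma^2-v_t,\qquad \delta_t\doteq\chi^2\big(\varepsilon_t+g(\sigma^2)-g(v_t)\big).
\end{equation}
A superscript $sp$, $op$ or $ns$ refers to the solution of \eqref{renewal} with the corresponding weights.

\begin{theorem}\label{thm:dyn}
The algorithm \eqref{alg} is well defined for each splitting. For every $t\ge0$,
\begin{equation}\label{attain}
|\bm y(t)-\bm\gamma^*|^2\to\varepsilon_t,\qquad |\bm m(t+1)-\bm m^*|^2\to\delta_t .
\end{equation}
For the splittings sp and op one can take $\bm y(t)=\bm z(t)$, and $v_t$ solves \eqref{renewal}. For the splitting ns one has $v_t\ge v_t^{ns}$. The memory-free algorithm satisfies
\begin{equation}\label{half}
|\bm\gamma(t)-\bm\gamma^*|^2\to2\varepsilon_t^{sp},\qquad |\Th(\bm\gamma(t))-\bm m^*|^2\to2\delta_t^{sp}.
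\end{equation}
\end{theorem}

The spectral version is simply
\begin{equation}\label{spalg}
\bm y(t)=F(\bm J)f_{v_{t-1}}(\bm y(t-1)),\qquad v_t=\kappa g(v_{t-1}).
\end{equation}
It is still memory-free, and by \eqref{half} it halves both errors of \eqref{mf} at every step. The proof of Theorem~\ref{thm:dyn} is in Appendix~\ref{app:dyn}.

Theorem~\ref{thm:conv} below shows that $\varepsilon_t\to0$. Since $\bm y(t)$ does not involve $\bm\gamma(0)$, the TAP solution is asymptotically the same for every draw of $\bm\gamma(0)$.

\section{A lower bound for all algorithms}\label{sec:lower}

A \emph{$t$-round procedure} knows $\bm h$ and $\bm D$. It may use unlimited computation, and random numbers independent of $\bm O$ and $\bm\gamma(0)$. In each of $t$ rounds it submits at most $M=o(N)$ queries, chosen as arbitrary measurable functions of the earlier answers. There are two kinds of query:
\begin{itemize}
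\item a \emph{product query} is a vector $\bm x$, and its answer is $\bm J\bm x$;
\item a \emph{spectral query} is a vector $\bm x$ together with a function $\phi$, and its answer is $\phi(\bm J)\bm x$.
\end{itemize}
At the end the procedure outputs estimates $\hat{\bm\gamma}$ and $\hat{\bm m}$.

\begin{theorem}\label{thm:lower}
Fix $t\ge0$ and $\delta>0$. Every $t$-round procedure with product queries satisfies
\begin{equation}\label{lower}
\Prob\Big(|\hat{\bm\gamma}-\bm\gamma^*|^2\ge\varepsilon_t^{op}-\delta\ \text{ and }\ |\hat{\bm m}-\bm m^*|^2\ge\delta_t^{op}-\delta\Big)\to1 .
\end{equation}
Every $t$-round procedure with spectral queries satisfies the same bound with $\varepsilon_t^{sp}$ and $\delta_t^{sp}$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The iteration \eqref{spalg} makes one spectral query per step. The op algorithm makes one round of product queries per step (Section~\ref{sec:cost}). Both bounds are therefore attained for every $t$.

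\section{Convergence of the scalar dynamics}\label{sec:conv}

\begin{theorem}\label{thm:conv}
Let $w$ be any of the three weight sequences, and let $v_t$ solve \eqref{renewal}. Then $\varepsilon_t$ decreases to $0$, and $\delta_t/\varepsilon_t\to\eta$.

(i) If $\eta\Rt'<1$, then $\varepsilon_t^{1/t}\to\mu\in(0,1)$, where
\begin{equation}\label{rate}
\frac1\mu=\sup\Big\{z\ge1:\ \alpha\sum_{k\ge1}w_kz^k\le1\Big\}.
\end{equation}
In particular $\mu_{sp}=\mu_{mf}\le\mu_{op}$. Equality holds if and only if $\nu$ has exactly two support points.

(ii) If $\eta\Rt'=1$, then
\begin{equation}\label{critical}
t\,\varepsilon_t\to\frac{2\bar k}{\kappa\zeta},\qquad \bar k\doteq\frac1\kappa\sum_{k\ge1}kw_k .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:conv}. Equation \eqref{renewal} is the extinction equation of a Bellman-Harris branching process \cite{AN}, with lifetime law $w_k/\kappa$ and offspring generating function $g(\sigma^2s)/g(\sigma^2)$. The relative error $\varepsilon_t/\sigma^2$ is the probability of survival to time $t$. The mean number of offspring is $\mu_{mf}$, so the AT line is the point of criticality.

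This explains the speed of the memory-free algorithm. The offspring law is the same for both kinds of query, and only the lifetimes differ. A resolvent delivers all of $F$ in one step, whereas products deliver its component of degree $k$ after $k$ steps.

\section{Algorithmic considerations}\label{sec:cost}

The op and ns algorithms need neither eigenvectors nor a matrix inverse. Their coefficients are scalars determined by $\nu$, $d_-$ and the law of $H$. The function $\Th_v$ is a one-dimensional integral.

At step $t$, the op algorithm obtains $p_k(\bm J)\bm x(t+1-k)$, for $k=1,\dots,t$, from stored vectors by \eqref{jacobi}. These $t$ products can be carried out together, in a single pass over $\bm J$.

The ns algorithm needs one product per step. Set $\bm r(0)=\bm 0$ and
\begin{equation}
\bm r(t)=\theta(\bm J)\big(\bm r(t-1)+\bm x(t)\big).
\end{equation}
Then
\begin{equation}
\chi(\lambda-d_-)\,\bm z(t)=\bm r(t)-\sum_{k=1}^t\nu(\theta^k)\,\bm x(t+1-k).
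\end{equation}
This construction is close to Memory AMP for linear models \cite{MAMP}.

Theorems~\ref{thm:dyn}--\ref{thm:conv} thus settle the cost of reaching a squared error $\epsilon$, as $\epsilon\to0$. The least number of rounds of products is asymptotic to
\begin{equation}
\frac{\ln(1/\epsilon)}{\ln(1/\mu_{op})}\quad\text{if }\eta\Rt'<1,\qquad\qquad \frac{2\bar k_{op}}{\kappa\zeta\,\epsilon}\quad\text{if }\eta\Rt'=1 .
\end{equation}
The least total number of products is of the same order, since the ns algorithm achieves that order.

\section{Comparison with previous algorithms for the SK and Hopfield models}\label{sec:comp}

Suppose that $a_k=a$ for $k\ge1$ and $b_k=b>0$ for $k\ge2$. These are the free Meixner laws with infinite support. They include the semicircle law of the SK model and the Marchenko-Pastur law of the Hopfield model, for both of which $b_1=b$.

Let $r\in(0,1)$ solve $b(r+1/r)=\lambda-a$. We show in Appendix~\ref{app:sk} that $F_k=(b_1/b)r^k$. The op algorithm then needs only one product per step:
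\begin{equation}\label{meixner}
\bm y(t)=\frac rb\Big[\frac1\chi\bm J\bm m(t)-a_0\bm x(t)-a\bm y(t-1)\Big]-F_1^2\,\bm x(t-1)-r^2\bm y(t-2),
\end{equation}
with $\bm x(0)=\bm y(-1)=\bm 0$. Inside the AT region its rate is given by
\begin{equation}\label{meixrate}
1-\mu_{op}=(1-\eta\Rt')\Big(1-r^2+\frac{b_1^2}{b^2}r^2\Big).
\end{equation}

For the SK and Hopfield models this yields $\mu_{op}=\eta\Rt'$, the rate reported in \cite{CO} for the SSM iterations. That rate is therefore the best possible with product queries. It is not universal, however: it can be beaten when $b_1>b$, and no procedure reaches it when $b_1<b$.

For the SK model, \eqref{meixner} reduces to
\begin{equation}
\bm y(t)=\bm J\bm m(t)-\Rt\,\bm m(t-1),\qquad \bm m(t+1)=\Th_{v_t}(\bm y(t)),
\end{equation}
with $\bm m(0)=\bm 0$. Smoothing the hyperbolic tangent thus turns Bolthausen's iteration into an algorithm that is optimal at every step.

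Finally, known results let us pass from the TAP solution to the true magnetization.

\begin{corollary}\label{cor:gibbs}
In each of the following cases $|\bm m^*-\E_p[\bm s]|\to0$. Hence $\delta_t^{op}$ and $\delta_t^{sp}$ are the least squared errors for computing the Gibbs magnetization in $t$ rounds.

(a) The matrix $\bm J$ is $\beta$ times a fixed rotation invariant ensemble whose largest eigenvalue converges to the edge of its spectral law, all empirical moments of $\bm h$ converge to those of $H$, and $\beta$ is small enough.

(b) The matrix $\bm J$ is drawn from the Gaussian orthogonal ensemble with off-diagonal variance $\beta^2/N$, the field is a constant $h>0$, and $\beta^2\eta<1$.
\end{corollary}

Case (b) is the SK model in the whole open AT region. The proof is in Appendix~\ref{app:sk}.

\section{Summary and Outlook}\label{sec:sum}

We have found the least error with which the TAP solution can be computed in a given number of rounds, for product queries and for spectral queries, and we have given algorithms that attain it. The error of the memory-free algorithm can be halved at no extra cost, and no further gain is possible with spectral queries. Without the resolvent, the optimal rate is determined by the orthogonal polynomials of the spectral law through \eqref{rate}.

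Several questions remain. Our limits take $N\to\infty$ before $t\to\infty$, so they do not address the finite size fluctuations observed in \cite{CO} near the AT line. We assume that $\nu$ is known. For general $\nu$, the best rate with strictly one product per step lies between $\mu_{op}$ and $\mu_{ns}$, and we have not determined it. It would also be useful to know whether the lower bound extends to the randomly signed Hadamard ensembles studied in \cite{CO,DLS}.

\appendix

\section{Gaussian representation of adaptive queries}\label{app:gauss}

We write $\approx$ when a difference tends to zero in probability. The difference is measured in $|\cdot|$ for vectors in $\mathbb R^N$ and in operator norm for matrices. Sans serif letters denote coefficient vectors, and $P_{\mathcal V}$ is the orthogonal projection onto $\mathcal V$.

\subsection{A uniform law of large numbers}

\begin{lemma}\label{lem:lln}
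Let $\Gamma$ be a standard Gaussian matrix with $N$ rows and $o(N)$ columns. Let $\varphi=(\varphi_i)$ and $\psi=(\psi_i)$ be deterministic functions acting coordinatewise, with uniformly bounded Lipschitz constants and values at $0$. Let $\Pi$ be a deterministic orthogonal projection of rank $o(N)$, and let $B$ be a deterministic matrix with $o(N)$ columns and $\|B\|\le2\sqrt N$. Uniformly over $\mathsf a,\mathsf b$ in a ball of fixed radius,
\begin{align}
\ip{\varphi(\Gamma\mathsf a)}{\psi(\Gamma\mathsf b)}&\approx\E\ip{\varphi(\Gamma\mathsf a)}{\psi(\Gamma\mathsf b)},\label{lln1}\\
\Pi\,\varphi(B\mathsf a+\Gamma\mathsf b)&\approx\Pi\,\E\,\varphi(B\mathsf a+\Gamma\mathsf b).\label{lln2}
\end{align}
The convergence is uniform in $\Pi$ and $B$. Moreover, \eqref{lln1} holds simultaneously for all $\varphi=\psi=f_v$ with $0\le v\le\sigma^2$.
\end{lemma}

\emph{Proof.} Fix $\mathsf a$ and $\mathsf b$. The left side of \eqref{lln1} is an average of $N$ independent sub-exponential variables. For a fixed $\bm e$ in the range of $\Pi$ with $|\bm e|=1$, the quantity $\ip{\bm e}{\varphi(B\mathsf a+\Gamma\mathsf b)}$ is an $O(N^{-1/2})$-Lipschitz function of a standard Gaussian vector. By Bernstein's inequality and Gaussian concentration \cite{Vershynin}, each of the two deviates from its mean by more than $\delta$ with probability at most $2e^{-c(\delta)N}$.

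With probability tending to one, $\|\Gamma\|\le2\sqrt N$. On this event both quantities are Lipschitz in $(\mathsf a,\mathsf b,\bm e)$ with bounded constants, and so are their means. These parameters have nets of any fixed mesh with $e^{o(N)}$ points, so a union bound proves the claim. For the last statement, note that $f_v$ is Lipschitz in $\sqrt{\sigma^2-v}$ in the supremum norm, and add this parameter to the net. \hfill$\square$

Taking linear $\varphi$ and $\psi$ gives, for every continuous $\phi$ on $[d_-,d_+]$,
\begin{equation}\label{quad}
\frac1N\Gamma^\top\phi(\bm D)\Gamma\approx\nu(\phi){\bf I},\qquad \frac1{\sqrt N}\Pi\,\phi(\bm D)\Gamma\approx0 .
\end{equation}

\subsection{Revealing the Haar matrix}

We use the standard conditioning of a Haar matrix \cite{VAMP,Takeuchi,Lu}. Suppose that $\bm O$ has been revealed adaptively on a subspace $\mathcal S$. Its restriction to $\mathcal S^\perp$ is then a uniformly distributed isometry onto $(\bm O\mathcal S)^\perp$.

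Fix a number $L$ of rounds and $2\le M=o(N)$, and let $\mathcal S_0=\{\bm 0\}$. Round $\ell$ has two steps, in which all choices are measurable functions of the past.
\begin{enumerate}
\item Choose an $M$-dimensional subspace $\mathcal X_\ell\perp\mathcal S_{\ell-1}$ with orthonormal frame $U_\ell$, and reveal $\bm OU_\ell$.
\item Choose an orthonormal frame $\tilde V_\ell$ of at most $LM$ vectors orthogonal to $\bm O(\mathcal S_{\ell-1}\oplus\mathcal X_\ell)$, and reveal $V_\ell=\bm O^\top\tilde V_\ell$. Let $\mathcal Y_\ell$ be its span.
\end{enumerate}
Set $\mathcal S_\ell=\mathcal S_{\ell-1}\oplus\mathcal X_\ell\oplus\mathcal Y_\ell$. Any product $\phi(\bm J)\bm x$ can be computed in one round: include $\bm x$ in step 1 and $\phi(\bm D)\bm O\bm x$ in step 2. Both $\bm x$ and $\phi(\bm J)\bm x$ then lie in $\mathcal S_\ell$.

We generate $\bm OU_\ell$ as the polar factor of $P_{(\bm O\mathcal S_{\ell-1})^\perp}\Xi_\ell$, where $\Xi_\ell$ is a fresh $N\times M$ standard Gaussian matrix. We generate $V_\ell$ in the same way from the first columns of a fresh $N\times LM$ Gaussian matrix $\Gamma_\ell$. After round $L$ we complete $\bm O$ uniformly at random. This construction has the correct joint law.

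The projections remove only $o(N)$ dimensions, which are determined by the past. By \eqref{quad}, therefore,
\begin{equation}\label{frames}
\bm OU_\ell\approx\Xi_\ell/\sqrt N,\qquad V_\ell\approx\Gamma_\ell/\sqrt N,
\end{equation}
where only the columns of $\Gamma_\ell$ in use appear. Put $\Gamma_0\doteq\bm\gamma(0)/\sigma$, $\Gamma\doteq[\Gamma_0,\dots,\Gamma_L]$ and $\Xi\doteq[\Xi_1,\dots,\Xi_L]$. These two matrices are standard Gaussian. Put also $\mathcal X\doteq\bigoplus_\ell\mathcal X_\ell$ and $\mathcal Y\doteq\bigoplus_\ell\mathcal Y_\ell$.

\subsection{Three rules}

All vectors in this subsection have norms that are bounded in probability. Call $\bm x$ a \emph{source} if $\bm x\approx P_{\mathcal X}\bm x$. Call $\bm y$ a \emph{field} if $\bm y\approx P_{\mathcal Y}\bm y$ or $\bm y=\bm\gamma(0)$. By \eqref{frames}, a source satisfies
\begin{equation}\label{source}
\bm O\bm x\approx\sum_\ell\Xi_\ell\mathsf c_\ell,\qquad \mathsf c_\ell=U_\ell^\top\bm x/\sqrt N .
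\end{equation}
A field satisfies $\bm y\approx\Gamma\mathsf a$ with $\|\mathsf a\|\approx|\bm y|$, where the $\Gamma_0$ coefficient is zero for fields of the first kind. The coefficients are random, which the uniformity in Lemma~\ref{lem:lln} permits.

\textbf{Rule 1.} \emph{Let $\bm y,\bm y'$ be fields with $|\bm y|^2\approx v$, $|\bm y'|^2\approx v'$ and $\ip{\bm y}{\bm y'}\approx c$, where $v,v'\le\sigma^2$. Then}
\[
\ip{f_v(\bm y)}{f_{v'}(\bm y')}\approx g(c),\qquad \ip{f_v(\bm y)}{\bm y'}\approx0 .
\]
By \eqref{lln1}, the first inner product tends to $\E[f_v(Y)f_{v'}(Y')]$ for a Gaussian pair with these covariances. Undoing the smoothing adds independent noises that raise both variances to $\sigma^2$, which gives $g(c)$. Next, by \eqref{lln1}, Stein's lemma and \eqref{centred}, uniformly over bounded $\mathsf b$,
\begin{equation}\label{stein}
\ip{f_v(\bm y)}{\Gamma\mathsf b}\approx\mathsf a^\top\mathsf b\;\E[f_v'(\sqrt v\,u)]=\mathsf a^\top\mathsf b\;\E[f'(\sigma u)]=0 .
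\end{equation}

\textbf{Rule 2.} \emph{If $\bm y$ is a field with $|\bm y|^2\approx v$ and $f_v(\bm y)\in\mathcal S_L$, then $f_v(\bm y)$ is a source.}

Indeed, \eqref{stein} and \eqref{frames} give $P_{\mathcal Y}f_v(\bm y)\approx\bm 0$.

\textbf{Rule 3.} \emph{For sources $\bm x,\bm x'$ and continuous $\phi,\psi$,}
\[
\ip{\phi(\bm J)\bm x}{\psi(\bm J)\bm x'}\approx\nu(\phi\psi)\ip{\bm x}{\bm x'}.
\]
\emph{If $\nu(\phi)=0$ and $\phi(\bm J)\bm x\in\mathcal S_L$, then $\phi(\bm J)\bm x$ is a field.}

The first claim follows from \eqref{source} and \eqref{quad}. For the second, the coordinates of $\phi(\bm J)\bm x/\sqrt N$ in the frames $U_\ell$ are asymptotically $N^{-1}\Xi^\top\phi(\bm D)\Xi\,\mathsf c$. This vector vanishes in the limit by \eqref{quad}.

\section{Proofs of Proposition~\ref{prop:target} and Theorem~\ref{thm:dyn}}\label{app:dyn}

We schedule all the finitely many products below as rounds of Appendix~\ref{app:gauss}. The inputs and outputs of these products then lie in $\mathcal S_L$.

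\subsection{The memory-free iterates}

Note that $f=f_{\sigma^2}$ and $\kappa g(\sigma^2)=\sigma^2$. By induction, Rules 1--3 show that $\bm\gamma(n)$ is a field with $|\bm\gamma(n)|^2\approx\sigma^2$ and that $f(\bm\gamma(n))$ is a source.

For $n\ge1$ we have $\ip{\bm\gamma(0)}{\bm\gamma(n)}\approx0$, because $\bm\gamma(n)$ has no $\Gamma_0$ coefficient. Each further step applies the map $\kappa g$ to this overlap. Hence $\ip{\bm\gamma(t)}{\bm\gamma(n)}\approx v_t^{sp}$ for $n>t$. Using $\Th=\chi(f+{\rm id})$ and Rule 1, we get
\begin{equation}\label{cauchy}
|\bm\gamma(t)-\bm\gamma(n)|^2\approx2\varepsilon_t^{sp},\qquad |\Th(\bm\gamma(t))-\Th(\bm\gamma(n))|^2\approx2\delta_t^{sp}\qquad(n>t).
\end{equation}

The scalar analysis of Appendix~\ref{app:conv} shows that $\varepsilon_t^{sp}\to0$. Thus $\bm\gamma^*=\bm\gamma(n_N)$ satisfies \eqref{target} if $n_N\to\infty$ slowly enough.

For any $\bm\gamma^*$ satisfying \eqref{target}, Lipschitz continuity gives $\bm\gamma^*\approx F(\bm J)f(\bm\gamma^*)$. Adding $f(\bm\gamma^*)$ to both sides and multiplying by $\chi(\lambda-\bm J)$ yields $(\lambda-\bm J)\bm m^*\approx\bm m^*/\chi-\bm\gamma^*$. This proves Proposition~\ref{prop:target}. Letting $n\to\infty$ in \eqref{cauchy} gives \eqref{half}.

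\subsection{The coefficients}

Suppose that $0=v_0\le\dots\le v_{t-1}\le\sigma^2$ have been defined. In $L^2(\mathbb R)$, let $X_s$ be the indicator of $[0,g(v_{s-1})]$, and let $X_*$ be the indicator of $[0,g(\sigma^2)]$. In $L^2(\nu)\otimes L^2(\mathbb R)$, put
\begin{equation}
Z_\tau\doteq\sum_{k\le\tau}\phi_k\otimes X_{\tau+1-k},\qquad Z_*\doteq F\otimes X_* .
\end{equation}
The Gram entries of these elements are \eqref{gram}, and $\|Z_*\|^2=\sigma^2$.

The equations for $c_t$ are therefore the normal equations for the projection $Y_t=\sum_\tau c_t(\tau)Z_\tau$ of $Z_*$ onto the span of $Z_1,\dots,Z_t$. They are solvable, and $v_t=\|Y_t\|^2\in[v_{t-1},\sigma^2]$. Moreover,
\begin{equation}\label{mart}
(Y_s,Y_t)=(Y_s,Z_*)=v_s\qquad(s\le t).
\end{equation}

For sp and op, we have $\nu(\phi_k\phi_l)=w_k\delta_{kl}$ and $\nu(F\phi_k)=w_k$. So $\mathcal C(\tau,t)=\mathcal C(\tau,*)$ for $\tau\le t$. Hence $Y_t=Z_t$, and \eqref{renewal} holds.

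For ns, write $X_0\doteq0$ and $H_k\doteq\phi_1+\dots+\phi_k$. Then $Z_t=\sum_{s\le t}H_{t+1-s}\otimes(X_s-X_{s-1})$. The increments of $X$ are orthogonal, so
\begin{align*}
\sigma^2-v_t\le\|Z_*-Z_t\|^2&=\sum_{s=1}^te_{t+1-s}\|X_s-X_{s-1}\|^2+\kappa\|X_*-X_t\|^2\\
&=\sigma^2-\sum_{k=1}^t(e_{k-1}-e_k)\,g(v_{t-k}).
\end{align*}
The last step is a summation by parts with $e_0=\kappa$. Since $g$ is increasing, induction gives $v_t\ge v_t^{ns}$.

\subsection{The iterates}

We claim that $\bm y(t)$ is a field and that
\begin{equation}\label{induct}
\ip{\bm y(s)}{\bm y(t)}\approx v_s\quad(s\le t),\qquad \ip{\bm y(t)}{\bm\gamma(n)}\approx v_t\quad(n\ge t).
\end{equation}
This is trivial for $t=0$. Assume it up to time $t-1$, and let $n\ge t$.

By Rules 1 and 2, the vectors $\bm x(s)=f_{v_{s-1}}(\bm y(s-1))$ for $s\le t$, together with $f(\bm\gamma(n-1))$, are sources. Their limiting Gram matrix is that of $X_1,\dots,X_t,X_*$. By Rule 3, the vectors $\bm z(1),\dots,\bm z(t),\bm\gamma(n)$ are fields whose limiting Gram matrix is that of $Z_1,\dots,Z_t,Z_*$. Now \eqref{mart} proves \eqref{induct} at time $t$.

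It follows that $|\bm y(t)-\bm\gamma(n)|^2\approx\varepsilon_t$ for $n\ge t$. Since $\bm m(t+1)=\chi(f_{v_t}(\bm y(t))+\bm y(t))$, Rule 1 also gives $|\bm m(t+1)-\Th(\bm\gamma(n))|^2\approx\delta_t$. Letting $n\to\infty$ and using \eqref{target} proves \eqref{attain}. \hfill$\square$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $w=w^{op}$ for product queries and $w=w^{sp}$ for spectral queries, and let $v_s$ solve \eqref{renewal}. By \eqref{target}, it suffices to prove the bounds with $\bm\gamma(n)$ in place of $\bm\gamma^*$, for each fixed $n\ge1$. We write $A\lesssim B$ if $\Prob(A>B+\delta)\to0$ for all $\delta>0$.

\subsection{The schedule}

In rounds $\ell\le t$ we run the procedure, choosing $\mathcal X_\ell$ so that $\mathcal S_{\ell-1}\oplus\mathcal X_\ell$ contains its queries. For spectral queries, step 2 adds the vectors $\phi(\bm D)\bm O\bm x$.

For product queries, step 2 reveals more than was asked. It enlarges $\mathcal T=\bm O(\mathcal S_{\ell-1}\oplus\mathcal X_\ell)$ to $\mathcal T+\bm D\mathcal T$. By the construction of $\bm OU_\ell$, the space $\mathcal T$ is spanned by $\bm O\mathcal S_{\ell-1}$ and the columns of $\Xi_\ell$. Induction gives
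\begin{equation}\label{krylov}
\bm O\mathcal S_s={\rm span}\{\bm D^i\Xi_\ell:\ 1\le\ell\le s,\ 0\le i\le s+1-\ell\}\qquad(s\le t).
\end{equation}
In particular, step 2 of round $s$ adds at most $sM$ dimensions.

Next, choose $\mathcal X_{t+1}$ so that both outputs lie in $\mathcal E\doteq\mathcal S_t\oplus\mathcal X_{t+1}$, and take $\mathcal Y_{t+1}=\{\bm 0\}$. Up to this point $\bm\gamma(0)$ has not been used. In the remaining rounds we compute $\bm\gamma(1),\dots,\bm\gamma(n+1)$.

As in Appendix~\ref{app:dyn}, for $j\le n$ the vector $\bm\gamma(j)$ is a field and $f(\bm\gamma(j))$ is a source. Write $\bm\gamma(j)\approx\sum_{\ell=0}^L\Gamma_\ell\mathsf a_\ell$, rescaled so that $\sum_\ell\|\mathsf a_\ell\|^2=\sigma^2$ exactly. Define
\begin{equation}
u_j(s)\doteq\sum_{\ell=1}^s\|\mathsf a_\ell\|^2,\qquad \xi_j(s)\doteq|P_{\mathcal X_1\oplus\dots\oplus\mathcal X_s}f(\bm\gamma(j))|^2 .
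\end{equation}
Then $u_0(s)=u_j(0)=0$, and $u_j(s)\approx|P_{\mathcal S_s}\bm\gamma(j)|^2$ for $j\ge1$. We prove two inequalities for $0\le s\le t$:
\begin{align}
\xi_j(s+1)&\lesssim g(u_j(s)),\label{ineqA}\\
u_{j+1}(s)&\lesssim\sum_{k=1}^sw_k\,\xi_j(s+1-k).\label{ineqB}
\end{align}

\subsection{Derivation of \eqref{ineqA}}

Let $\Pi$ project onto $\mathcal X_1\oplus\dots\oplus\mathcal X_{s+1}$. Split $\Gamma$ into $\Gamma'=[\Gamma_1,\dots,\Gamma_s]$ and $\Gamma''=[\Gamma_0,\Gamma_{s+1},\dots,\Gamma_L]$, and split $\mathsf a$ into $\mathsf a'$ and $\mathsf a''$ accordingly.

The pair $(\Pi,\Gamma')$ is determined by the first $s$ rounds and the random numbers of the procedure. It is therefore independent of $\Gamma''$. Conditionally on this pair, apply \eqref{lln2} with $B=\Gamma'$.

For deterministic coefficients with $\|\mathsf a'\|^2=v$ and $\|\mathsf a''\|^2=\sigma^2-v$, the average of $f(\Gamma'\mathsf a'+\Gamma''\mathsf a'')$ over $\Gamma''$ is $f_v(\Gamma'\mathsf a')$. Since \eqref{lln2} is uniform in the coefficients,
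\begin{equation}
\Pi f(\bm\gamma(j))\approx\Pi f_v(\Gamma'\mathsf a'),\qquad v=u_j(s).
\end{equation}
The squared norm of the right side is at most $|f_v(\Gamma'\mathsf a')|^2$. By the last statement of Lemma~\ref{lem:lln}, this is asymptotically $g(v)$.

\subsection{Derivation of \eqref{ineqB}}

Apply \eqref{source} to $f(\bm\gamma(j))$. This gives
\begin{equation}
\bm O\bm\gamma(j+1)\approx\sum_{\ell=1}^LF(\bm D)\Xi_\ell\mathsf c_\ell,\qquad \sum_{\ell\le s}\|\mathsf c_\ell\|^2=\xi_j(s).
\end{equation}
Let $\Pi_s$ project onto $\bm O\mathcal S_s$. For $\ell>s$ the matrix $\Xi_\ell$ is independent of $\Pi_s$, so $\Pi_s$ asymptotically annihilates these terms by \eqref{quad}.

For spectral queries, the remaining sum has squared norm asymptotically equal to $\kappa\,\xi_j(s)$. This proves \eqref{ineqB} in that case.

For product queries, let $H_k\doteq\sum_{i=1}^kF_ip_i$. Fix $\ell\le s$, and put $k=s+1-\ell$ and $Q\doteq(F-H_k)(\bm D)\Xi_\ell/\sqrt N$. We claim that $\Pi_sQ\approx0$.

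If $\nu$ has at most $k+1$ support points, then $\nu((F-H_k)^2)=0$, and $Q\approx0$ by \eqref{quad}. Otherwise $p_0,\dots,p_k$ exist. By \eqref{krylov}, the space $\bm O\mathcal S_s$ is then the sum of
\begin{itemize}
\item a space $\mathcal W$ that depends only on $\Xi_1,\dots,\Xi_{\ell-1}$, and
\item the range of the matrix $B$ with blocks $p_i(\bm D)\Xi_{\ell'}/\sqrt N$, where $\ell\le\ell'\le s$ and $0\le i\le s+1-\ell'$.
\end{itemize}
The function $F-H_k$ is orthogonal to $p_0,\dots,p_k$. Hence \eqref{quad} gives
\begin{equation}
B^\top B\approx{\bf I},\qquad P_{\mathcal W}B\approx0,\qquad B^\top Q\approx0,\qquad P_{\mathcal W}Q\approx0 .
\end{equation}
By the first two relations, with probability tending to one, every Euclidean unit vector of $\bm O\mathcal S_s$ has the form $\bm w+B\mathsf b$ with $\bm w\in\mathcal W$ and $\|\bm w\|,\|\mathsf b\|\le2$. The last two relations then prove the claim.

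Using the claim and \eqref{quad} once more, we obtain
\begin{equation}
u_{j+1}(s)\lesssim\Big|\sum_{\ell\le s}H_{s+1-\ell}(\bm D)\Xi_\ell\mathsf c_\ell\Big|^2\approx\sum_{\ell\le s}\|\mathsf c_\ell\|^2\sum_{k\le s+1-\ell}F_k^2=\sum_{k=1}^sF_k^2\,\xi_j(s+1-k).
\end{equation}

\subsection{Conclusion}

The two inequalities combine to $u_{j+1}(s)\lesssim\sum_{k\le s}w_kg(u_j(s-k))$. Since $g$ is continuous and increasing and $u_0=0$, induction on $j$ gives $u_j(s)\lesssim v_s$ for all $j\le n$ and $s\le t$. By \eqref{ineqA}, we also have $\xi_n(t+1)\lesssim g(v_t)$.

The vector $\bm\gamma(n)$ lies asymptotically in $\mathcal Y$, and $f(\bm\gamma(n))$ lies asymptotically in $\mathcal X$. Hence
\begin{equation}
|P_{\mathcal E}\bm\gamma(n)|^2\lesssim v_t,\qquad |P_{\mathcal E}\Th(\bm\gamma(n))|^2\approx\chi^2\big(\xi_n(t+1)+u_n(t)\big)\lesssim\chi^2\big(g(v_t)+v_t\big).
\end{equation}
The full squared norms tend to $\sigma^2$ and $\chi^2(g(\sigma^2)+\sigma^2)$. Each output lies in $\mathcal E$, so its squared error is at least the squared norm of the target's component orthogonal to $\mathcal E$. This gives the bounds $\varepsilon_t$ and $\delta_t$. \hfill$\square$

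\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

\subsection{The weights and convergence}

On $[d_-,d_+]$ we have $0\le\theta\le\theta(d_+)<1$. Up to a positive constant, $e_k$ is the variance of $\sum_{j>k}\theta^j$ under $\nu$. Strictly increasing functions have positive covariance. Therefore $w_k^{ns}>0$, and $e_k=O(\theta(d_+)^{2k})$.

The Neumann partial sum of order $k$ has degree $k$, so $\sum_{j>k}F_j^2\le e_k$. Also $F_1>0$, because $F$ is increasing. Parseval's identity gives $\sum_kF_k^2=\kappa$. This proves the stated properties of the weights.

By induction, $v_t$ is nondecreasing and $v_t<\sigma^2$. Its limit solves $v=\kappa g(v)$. For $v<\sigma^2$, strict convexity gives
\[
\kappa g(v)>\sigma^2-\mu_{mf}(\sigma^2-v)\ge v .
\]
So $v_t\to\sigma^2$. Consequently $\delta_t/\varepsilon_t\to\chi^2(1+\alpha)=\eta$.

\subsection{Derivation of \eqref{rate}}

Let $W(z)\doteq\sum_kw_kz^k$. We have $\alpha W(1)<1$, the series converges beyond $z=1$, and $w_1>0$. So \eqref{rate} defines a number $\mu\in(0,1)$. Equation \eqref{renewal} can be written as
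\begin{equation}\label{epsrec}
\varepsilon_t=\sum_{k=1}^tw_k\big(g(\sigma^2)-g(v_{t-k})\big)+g(\sigma^2)\sum_{k>t}w_k .
\end{equation}

Let $1<z<1/\mu$, so that $\alpha W(z)<1$. By convexity, $g(\sigma^2)-g(v_s)\le\alpha\varepsilon_s$. Multiplying \eqref{epsrec} by $z^t$ and summing gives, for every $T$,
\begin{equation}
(1-\alpha W(z))\sum_{t\le T}\varepsilon_tz^t\le g(\sigma^2)\,\frac{W(z)-\kappa}{z-1}.
\end{equation}
Thus $\varepsilon_t=O(z^{-t})$.

Now let $z>1/\mu$. Choose $\alpha'<\alpha$ and a finite $K$ with $\alpha'\sum_{k\le K}w_kz^k\ge1$. For large $t$, \eqref{epsrec} gives $\varepsilon_t\ge\alpha'\sum_{k\le K}w_k\varepsilon_{t-k}$. All $\varepsilon_t$ are positive, so induction yields $\varepsilon_t\ge cz^{-t}$ for some $c>0$. This proves \eqref{rate}.

For $z>1$ we have $W(z)\ge\kappa z$, with strict inequality unless $w=w^{sp}$. Hence $\mu\ge\mu_{mf}$, with equality exactly when $w=w^{sp}$. Finally, $w^{op}=w^{sp}$ means that the strictly convex function $F$ agrees with an affine function on the support of $\nu$. This happens exactly when the support has two points.

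\subsection{Derivation of \eqref{critical}}

We use Goldstein's comparison with a Galton-Watson process \cite{Goldstein}. Let $K_1,K_2,\dots$ be independent with law $w_k/\kappa$, and let $T_n\doteq K_1+\dots+K_n$. Put
\[
s_t\doteq\varepsilon_t/\sigma^2,\qquad \Phi(s)\doteq1-\frac{g(\sigma^2(1-s))}{g(\sigma^2)} .
\]
Then \eqref{renewal} becomes
\begin{equation}
s_t=\Prob(K_1>t)+\E\big[\Phi(s_{t-K_1});\,K_1\le t\big].
\end{equation}
On the AT line, $\Phi$ is an increasing $1$-Lipschitz map of $[0,1]$ into itself. It satisfies $\Phi(s)<s$ for $s>0$, and $\Phi(s)=s-\frac12\sigma^2\kappa\zeta s^2+o(s^2)$.

Let $\pi_0=1$ and $\pi_{n+1}=\Phi(\pi_n)$. Then $\pi_n\to0$ and $1/\pi_{n+1}-1/\pi_n\to\sigma^2\kappa\zeta/2$. So $n\pi_n\to2/(\sigma^2\kappa\zeta)$. For all $t,n\ge0$ we have
\begin{equation}
\pi_n-\Prob(T_n\le t)\le s_t\le\pi_n+\Prob(T_n>t).
\end{equation}
This is clear for $n=0$. It passes from $n$ to $n+1$ on inserting it for $s_{t-K_1}$ and using that $\Phi$ is increasing and $1$-Lipschitz.

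Take $n=\lfloor(1-\delta)t/\bar k\rfloor$ in the upper bound and $n=\lceil(1+\delta)t/\bar k\rceil$ in the lower bound. Both probabilities are exponentially small in $t$, because $K_1$ has exponential tails. Letting $t\to\infty$ and then $\delta\to0$ proves \eqref{critical}. \hfill$\square$

\section{Derivations for Section~\ref{sec:comp}}\label{app:sk}

\subsection{Derivation of \eqref{meixner} and \eqref{meixrate}}

The support of $\nu$ contains $[a-2b,a+2b]$. Hence $\lambda>a+2b$, and $r$ exists. Integrate \eqref{jacobi} against $1+F=1/(\chi(\lambda-x))$. This gives
\begin{equation}
(\lambda-a)F_1=bF_2+b_1,\qquad (\lambda-a)F_k=b(F_{k+1}+F_{k-1})\quad(k\ge2).
\end{equation}
The only square summable solution is $F_k=(b_1/b)r^k$.

In $\bm y(t)=\sum_kF_kp_k(\bm J)\bm x(t+1-k)$, substitute
\[
b_1p_1=x-a_0,\qquad bp_2=(x-a)p_1-b_1,\qquad bp_{k+1}=(x-a)p_k-bp_{k-1}\quad(k\ge2).
\]
Together with $\bm x(t)+\bm y(t-1)=\bm m(t)/\chi$, this gives \eqref{meixner}.

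The weights are $w_k=\kappa(1-r^2)r^{2(k-1)}$, so \eqref{rate} yields $1-\mu_{op}=(1-r^2)(1-\mu_{mf})$. Now use \eqref{mumf} and $\kappa(1-r^2)=F_1^2$ to obtain \eqref{meixrate}.

\subsection{Proof of Corollary~\ref{cor:gibbs}}

In case (a), Fan, Li and Sen \cite{FLS} prove that, almost surely, $\limsup_N|\Th(\bm\gamma(n))-\E_p[\bm s]|$ is arbitrarily small for all large $n$. The claim follows from \eqref{target}.

In case (b), we have $a_0=a=0$, $b_1=b=\beta$ and $r=\beta\chi\le\beta\sqrt\eta<1$. Bolthausen's iteration starts from $\bar{\bm m}(0)=\bm 0$ and $\bar{\bm m}(1)=\sqrt{1-\chi}\,\bm 1$, and reads
\begin{equation}
\bar{\bm y}(t)=\bm J\bar{\bm m}(t)-\beta^2\chi\,\bar{\bm m}(t-1),\qquad \bar{\bm m}(t+1)=\Th(\bar{\bm y}(t)).
\end{equation}
We use two known results.
\begin{itemize}
\item Chen and Tang \cite[Theorem 3]{ChenTang} prove that $\lim_t\lim_N\E|\bar{\bm m}(t)-\E_p[\bm s]|^2=0$, provided that the replica overlap concentrates in mean square at its replica symmetric value, uniformly over inverse temperatures in some interval $[\beta-\delta,\beta]$.
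\item Kusuoka and Nakajima \cite{KN} prove this concentration uniformly on compact subsets of the open AT region with $h>0$.
\end{itemize}
The iteration in \cite{ChenTang} omits the diagonal of $\bm J$ and has $1-|\bar{\bm m}(t)|^2$ in place of $\chi$. Both changes are negligible at fixed $t$, since $\max_i|J_{ii}|\to0$ and, as we show next, $|\bar{\bm y}(t)|^2\approx\sigma^2$. It remains to prove that $\bar{\bm y}(t)$ approaches $\bm\gamma^*$.

Put $\bar{\bm y}(0)=\bm 0$ and $\bar{\bm x}(t)=\bar{\bm m}(t)/\chi-\bar{\bm y}(t-1)$. The algebra behind \eqref{meixner} gives
\[
\bar{\bm y}(t)=\sum_{k\le t}r^kp_k(\bm J)\,\bar{\bm x}(t+1-k).
\]
The constant vector $\bar{\bm x}(1)$ is a source by \eqref{lln1}, and $\bar{\bm x}(t)=f(\bar{\bm y}(t-1))$ for $t\ge2$. We have $r^2(g(\sigma^2)+\sigma^2)=r^2|\bar{\bm x}(1)|^2=\sigma^2$. So Rules 1--3 show inductively that $\bar{\bm y}(t)$ is a field with
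\[
|\bar{\bm y}(t)|^2\approx r^2\big(|\bar{\bm x}(t)|^2+|\bar{\bm y}(t-1)|^2\big)\approx\sigma^2 .
\]
The same rules give $\ip{\bar{\bm y}(t)}{\bm\gamma(n)}\approx\bar v_t$ for $n\ge t$, where
\begin{equation}
\bar v_1=\beta^2\sqrt{1-\chi}\;\E[\Th(\sigma u)]\ge0,\qquad \bar v_t=r^2\big(g(\bar v_{t-1})+\bar v_{t-1}\big).
\end{equation}
The sequence $v_t^{op}$ obeys the same recursion, starting from $v_0^{op}=0$. Hence $\bar v_t\ge v_{t-1}^{op}$, and
\[
|\bar{\bm y}(t)-\bm\gamma^*|^2\to2(\sigma^2-\bar v_t)\le2\varepsilon_{t-1}^{op}.
\]
The right side tends to zero as $t\to\infty$. \hfill$\square$

\end{document}
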